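\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\title{Extinction time of time-changed self-similar processes: a short proof of the moment formula, smoothness and persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

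\begin{abstract}
Loeffen, Patie and Savov studied the extinction time of a positive self-similar Markov process run with the inverse of an increasing self-similar Markov process. They found its moments, the smoothness of its density, and the power decay of its tail and of the derivatives of its density. Their proof rests on three theorems of Patie and Savov on exponential functionals of L\'evy processes. We give a short proof that uses none of them. The moments come from a Feynman--Kac identity, the smoothness from one differential inequality for the L\'evy--Khintchine exponent, and all the asymptotics from the key renewal theorem. The proof removes two hypotheses and corrects the limiting constants.
\end{abstract}

\section{Introduction and main results}

This note is concerned with the law of
\begin{equation}\label{defT}
\T=\inf\{t>0;\: X_{\lambda_t}\le 0\},\qquad \lambda_t=\inf\{s>0;\:\chi_s>t\}.
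\end{equation}
Here $X$ is a positive $\alpha$-self-similar Markov process, started at $x>0$ and absorbed at $0$, and $\chi$ is an independent increasing $\beta$-self-similar Markov process started at $0$, with $\alpha,\beta>0$.

This law was described by Loeffen, Patie and Savov \cite[Theorem 1.1]{LPS}. The difficult parts of their proof are imported from Patie and Savov \cite[Theorems 2.3, 2.4 and 2.11]{PS}. These results give the Mellin transform of the exponential functional of a L\'evy process, its decay along vertical lines, and the Cram\'er asymptotics of the derivatives of the density; see \cite{MS} for a recent survey. The closest work to our approach is that of Arista and Rivero \cite{AR}. They proved a renewal equation for the exponential functional and a three-term factorization of its law, which refines those of \cite{PPS,PS}. From the factorization they derived the behaviour of the tail, but not that of the density or its derivatives. We prove all that is needed directly, from four classical facts stated at the start of Section \ref{sec:proof}.

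We follow the notation of \cite{LPS} closely. Let $\B$ be the set of non-zero Bernstein functions
\[
\varphi(z)=\varphi(0)+\dr z+\int_{(0,\infty)}(1-e^{-zy})\vartheta(dy).
\]
The drift $\dr$ and the L\'evy measure $\vartheta$ carry the same indices as the function. Put
\[
\fa_\varphi=\sup\{u\ge0;\:|\varphi(-u)|<\infty\},\quad
\fa^*_\varphi=\sup\{u\ge0;\:0\le\varphi(-u)<\infty\},\quad
\fa^\circ_\varphi=\fa_\varphi\mathbb I_{\{\varphi(0)=0\}}.
\]
The Bernstein-gamma function $W_\varphi$ is the unique Mellin transform of a positive measure with $W_\varphi(1)=1$ and $W_\varphi(z+1)=\varphi(z)W_\varphi(z)$ for $\Re(z)>0$. We write $G_\varphi=\Gamma/W_\varphi$.

Let $Y$ be the Lamperti L\'evy process of $X$. The process $\xi=\alpha Y$ has lifetime $\zeta\le\infty$ and exponent
\begin{equation}\label{WH}
\Psi_\alpha(z)=-q+\sigma^2z^2+\mathrm az+\int_\R\big(e^{zy}-1-zy\mathbb I_{\{|y|<1\}}\big)\Pi(dy)=-\phi^-(z)\phi^+(-z),\quad z\in i\R.
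\end{equation}
The factors $\phi^\pm\in\B$, denoted by $\phi^\pm_\alpha$ in \cite{LPS}, are the ascending and descending ladder height exponents. We assume that $\phi^+(0)>0$, so that $X$ is absorbed in finite time. The Lamperti subordinator $\varrho$ of $\chi$ has Laplace exponent $\phi$ in
\[
\B_\varrho=\{\phi\in\B;\:\phi(0)=0,\ \phi'(0^+)<\infty,\ \phi(\infty)=\infty\},
\]
and $\phi_\beta(z)=\phi(\beta z)$ is the exponent of $\beta\varrho$.

Let $\Lambda=q+\Pi(\R)$ if $\sigma=0$, and $\Lambda=\infty$ otherwise. If $\Lambda<\infty$, then $\xi$ is a possibly killed compound Poisson process with a drift, which we denote by $-\gamma$. Set
\begin{equation}\label{defN}
\N_{\Psi_\alpha}=\begin{cases}\Lambda/\gamma&\text{if }\Lambda<\infty\text{ and }\gamma>0,\\ \infty&\text{otherwise,}\end{cases}
\qquad \N_{\phi_\beta}=\frac{\vartheta_\beta(0,\infty)}{\dr_\beta},\qquad \N=\N_{\Psi_\alpha}+\N_{\phi_\beta}.
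\end{equation}
Thus $\N_{\phi_\beta}\in[0,\infty]$ is the first index computed for the process $-\beta\varrho$. The index $\N_{\Psi_\alpha}$ is the one used in \cite{LPS}. There it is also infinite outside the first case of \eqref{defN}, and in that case it is written as
\begin{equation}\label{ladderN}
\N_{\Psi_\alpha}=\frac{\phi^-(0)+\vartheta^-(0,\infty)}{\dr^-}+\frac{v^+(0^+)}{\phi^+(0)+\vartheta^+(0,\infty)},
\end{equation}
with $v^+$ the density of $\vartheta^+$. We prove \eqref{ladderN} in Lemma \ref{lem:ladder}. Finally, $\mathtt C_0^k(\R^+)$ is the space of $k$ times continuously differentiable functions on $(0,\infty)$ that tend to $0$ at infinity together with these derivatives.

\begin{theo}\label{thm1}
Let $\phi^+(0)>0$, $\phi\in\B_\varrho$ and $\alpha,\beta,x>0$.
\begin{enumerate}[1)]
\item For $-\beta(1+\fa^\circ_{\phi^-})<\Re(z)<\beta(\fa_{\phi_\beta}\wedge\fa^*_{\phi^+})$,
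\begin{equation}\label{mom}
\E_x[\T^z]=x^{\frac\alpha\beta z}\,\frac{\phi^+(0)}{\beta\phi'(0^+)}\,\frac{\Gamma(-\frac z\beta)}{W_{\phi_\beta}(-\frac z\beta)}\,\frac{\Gamma(\frac z\beta+1)W_{\phi^+}(-\frac z\beta)}{W_{\phi^-}(\frac z\beta+1)}.
\end{equation}
\item If $\N>0$, then $\T$ has a density $f_\T$. If $\N>1$, then $f_\T\in\mathtt C_0^{\lceil\N\rceil-2}(\R^+)$.
\item Let $\fc=\fa^*_{\phi^+}$. Assume that $0<\fc<\fa_{\phi_\beta}$, that $-\fc$ is a zero of $\phi^+$ and the only one on $-\fc+i\R$, and that $m=(\phi^+)'(-\fc^+)<\infty$. Then
\[
\mathrm C_x=x^{\alpha\fc}\,\frac{\phi^+(0)}{m\beta\phi'(0^+)}\,G_{\phi_\beta}(-\fc)\,G_{\phi^-}(1+\fc)\,W_{\phi^+}(1-\fc)
\]
belongs to $(0,\infty)$, and
\begin{equation}\label{tail}
\lim_{t\to\infty}t^{\beta\fc}\,\P_x(\T>t)=\frac{\mathrm C_x}{\fc}.
\end{equation}
Moreover, for every integer $0\le n\le\lceil\N\rceil-2$, with $(1+\fc)_n=(1+\fc)\cdots(n+\fc)$,
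\begin{equation}\label{der}
\lim_{t\to\infty}t^{\fc+n+1}\Big(t^{\frac1\beta-1}f_\T(t^{\frac1\beta})\Big)^{(n)}=\beta(-1)^n(1+\fc)_n\,\mathrm C_x.
\end{equation}
\end{enumerate}
\end{theo}

\begin{rem}
In \cite{LPS}, the derivatives are treated under a second moment condition and, when $\N_{\Psi_\alpha}=\infty$, under a polynomial lower bound for $|\Psi_\alpha|$ on the critical line. Neither is needed here. Our range of $n$ contains the one given there, which requires $\N_{\Psi_\alpha}>1$ and reads $n\le\lceil\N_{\Psi_\alpha}\rceil-2+(\lceil\N_{\phi_\beta}\rceil-2)^+$.
\end{rem}

\begin{rem}
The statement in the arXiv version of \cite{LPS} needs three corrections, which we have made.
\begin{enumerate}[(a)]
\item If $\N=0$, then $\xi$ and $\varrho$ are pure drifts and $\T$ is a constant, so it has no density.
\item By \eqref{WH}, the hypotheses on $\phi^+$ at $-\fc$ are equivalent to the same hypotheses on $\Psi_\alpha$ at $+\fc$. They are written there for $\Psi_\alpha$ at $-\fc$.
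\item The limit in \eqref{tail} is printed as $\E_x[\T^{\beta\fc}]/(\fc m)$, but this moment is infinite whenever the limit is positive. It must be replaced by $m\mathrm C_x=\lim_{z\uparrow\fc}\phi^+(-z)\E_x[\T^{\beta z}]$. The constant in \eqref{der} also differs from the printed one. Its value is forced by \eqref{tail}, as one sees by integrating $n+1$ times.
\end{enumerate}
\end{rem}

The identities in law of \cite[Theorem 1.5]{LPS} follow from item 1), and we include them for completeness. For $\varphi\in\B$, let $I_\varphi=\int_0^\infty e^{-H_t}dt$, where $H$ is a subordinator with exponent $\varphi$, sent to $+\infty$ when killed. Let $\mathbf e$ be an independent standard exponential variable. Then $\F_\beta=\mathbf e^{-1/\beta}$ has the Fr\'echet law, and we put $\F_\beta(\varphi)=(I_\varphi/\mathbf e)^{1/\beta}$.

\begin{cor}\label{cor}
Suppose that $\phi_\beta\in\B_\varrho$ is given by $\phi_\beta(u)=\frac u{u+1}\phi^+(u)$. Then $\T\eqd x^{\alpha/\beta}\F_\beta(\phi^-)$. In particular:
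\begin{enumerate}[1)]
\item If $\beta=1$ and $(z-1)\phi^-(z)$ is the exponent of a spectrally negative L\'evy process $\overline\xi$, then $\T$ has the law of the absorption time of the $\alpha$-self-similar Markov process started at $x$ whose Lamperti process is $\overline\xi/\alpha$.
\item If $\phi^-(u)=\alpha u$, then $\T\eqd(x^\alpha/\alpha)^{1/\beta}\F_\beta$. (The factor is printed as $(\alpha x^\alpha)^{1/\beta}$ in \cite{LPS}.)
\end{enumerate}
\end{cor}

The following example checks the constants in Theorem \ref{thm1}. Take $\beta=1$, $\varrho_t=t$, and $\xi_t=t$ killed at rate $q>0$. Then $\T=x^\alpha(e^\zeta-1)$, so $\P_x(\T>t)=(1+x^{-\alpha}t)^{-q}$. On the other hand, $\phi^-=1$, $\phi^+(u)=q+u$ and $W_{\phi^+}(u)=\Gamma(q+u)/\Gamma(q+1)$. This gives $\fc=q$ and $\mathrm C_x=qx^{\alpha q}$, in agreement with \eqref{tail} and \eqref{der}.

\section{Proofs}\label{sec:proof}

The transform of a measure $\mu$ on $\R$ means $\int e^{zs}\mu(ds)$, and $\check\mu$ is the image of $\mu$ under $s\mapsto-s$. Factors in a product of random variables are independent. For $\varphi\in\B$, the potential measure $U_\varphi$ is defined by $\int e^{-zy}U_\varphi(dy)=1/\varphi(z)$, and $U_\pm=U_{\phi^\pm}$. We use the following classical facts.

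\begin{enumerate}[(F1)]
\item \emph{Lamperti representation and entrance law} \cite{Lamperti,BC,BY02}. The absorption time of $X$ is $\mathrm T=x^\alpha I$, where $I=\int_0^\zeta e^{\xi_t}dt$. For Borel $f\ge0$,
\[
\E[f(\chi_1^\beta)]=\frac1{\beta\phi'(0^+)}\,\E\big[I_{\phi_\beta}^{-1}f(I_{\phi_\beta}^{-1})\big].
\]
\item \emph{Wiener--Hopf factorization} \cite[Chapter VI]{Bertoin}. The potential measure $U(dy)=\int_0^\infty\P(\xi_t\in dy,\,t<\zeta)dt$ equals $U_+*\check U_-$. (For $q>0$ this is \eqref{WH} after Fourier inversion, and for $q=0$ it is the monotone limit as $q\downarrow0$.)
\item \emph{Landau's theorem} \cite[Theorem II.5b]{Widder}. A finite abscissa of convergence of the Laplace transform of a positive measure is a singular point of that transform.
\item \emph{Key renewal theorem} \cite[Chapter XI]{Feller}. Let $F$ be a probability measure on $[0,\infty)$ with mean $m\in(0,\infty)$, whose characteristic function equals $1$ only at $0$. If $w$ is a.e.\ continuous on $\R$ and $|w(s)|\le Ce^{-\epsilon|s|}$ for some $\epsilon>0$, then $\sum_{j\ge1}w*F^{*j}(s)\to\frac1m\int_\R w$ as $s\to\infty$.
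\end{enumerate}

\subsection{Proof of Theorem \ref{thm1}}

For $\varphi\in\B$, the functions
\begin{equation}\label{LT}
\frac1{\varphi(z)}\quad\text{and}\quad\frac{\varphi(z)}z=\dr+\int_0^\infty e^{-zy}\big(\varphi(0)+\vartheta(y,\infty)\big)dy
\end{equation}
are Laplace transforms of positive measures, on $\Re(z)>-\fa^*_\varphi$ and $\Re(z)>-\fa^\circ_\varphi$ respectively. In these half-planes they are therefore holomorphic, and bounded on each vertical line. Also, $\Re\varphi\ge0$ on $\Re(z)\ge0$, and the zeros of $\varphi$ on $i\R$ form a discrete set.

The first lemma is known in substance. Item 1) goes back to Bertoin and Yor \cite{BY01}, and formula \eqref{Malm} to Berg \cite{Berg} and Hirsch and Yor \cite{HY}. Item 2) is a coarse form of the Stirling formulas of \cite{PS,BS}. In this form it can be read off \eqref{Malm}.

\begin{lem}\label{lem:W}
Let $\varphi\in\B$.
\begin{enumerate}[1)]
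\item There is a positive random variable $R_\varphi$ with $\E[R_\varphi^{z-1}]=W_\varphi(z)$ for $\Re(z)>-\fa^*_\varphi$. Moreover, $\E[I_\varphi^{z-1}]=G_\varphi(z)$ for $\Re(z)>-\fa^\circ_\varphi$.
\item For each $a>0$, as $b\to\infty$,
\[
\log|W_\varphi(a+ib)|=-\int_0^b\arg\varphi(iu)\,du+\big(a-\tfrac12\big)\log|\varphi(1+ib)|+O(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $\varphi'/\varphi$ is a product of two completely monotone functions, and $\varphi'(u)/\varphi(u)\le1/u$. It thus equals $\int e^{-uy}y\,\nu(dy)$ for a positive measure $\nu$ on $(0,\infty)$. Hence, for $\Re(z)>0$,
\begin{equation}\label{logphi}
\log\varphi(z)=\log\varphi(1)+\int(e^{-y}-e^{-zy})\nu(dy).
\end{equation}
We claim that
\begin{equation}\label{Malm}
\log W_\varphi(z)=(z-1)\log\varphi(1)+\int\frac{e^{-(z-1)y}-1+(z-1)(1-e^{-y})}{e^y-1}\,\nu(dy).
\end{equation}
The right-hand side is of L\'evy--Khintchine form, so it equals $\log\E[R_\varphi^{z-1}]$ for some $R_\varphi>0$. It vanishes at $1$, and by \eqref{logphi} it increases by $\log\varphi(z)$ when $z$ is replaced by $z+1$. This proves the claim.

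Writing $I_\varphi^n$ as an integral over $t_1<\dots<t_n$ gives $\E[I_\varphi^n]=n!/(\varphi(1)\cdots\varphi(n))$. So $I_\varphi R_\varphi$ has moments $n!$ and is standard exponential. This proves 1) for $\Re(z)>0$. The recurrences
\begin{equation}\label{rec}
W_\varphi(z)=\frac1{\varphi(z)}W_\varphi(z+1),\qquad G_\varphi(z)=\frac{\varphi(z)}zG_\varphi(z+1)
\end{equation}
continue both functions to the stated half-planes, and (F3) extends the identities there.

For 2), take imaginary parts in \eqref{logphi} at $z=\epsilon+iu$ and integrate over $u\in(0,b)$. Letting $\epsilon\downarrow0$, by bounded convergence on the left and monotone convergence on the right, we get
\begin{equation}\label{A}
\int_0^b\arg\varphi(iu)\,du=\int(1-\cos by)\frac{\nu(dy)}y.
\end{equation}
The left-hand side is at most $\pi b/2$, so averaging over $b\in(0,2)$ shows that $\int_1^\infty\nu(dy)/y<\infty$. Taking real parts in \eqref{logphi} and \eqref{Malm} gives
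\[
\log\frac{|\varphi(1+ib)|}{\varphi(1)}=\int(1-\cos by)e^{-y}\nu(dy),\qquad
\log\frac{|W_\varphi(a+ib)|}{W_\varphi(a)}=-\int(1-\cos by)\frac{e^{-ay}}{1-e^{-y}}\nu(dy).
\]
The function $\frac{e^{-ay}}{1-e^{-y}}-\frac1y+(a-\frac12)e^{-y}$ is $O(y)$ at $0$ and $O(1/y)$ at infinity, so it is $\nu$-integrable. Together with \eqref{A}, this proves 2).
\end{proof}

The next factorization, and equation \eqref{ren} for the law of $I$, are due to Arista and Rivero \cite{AR}. We argue in the reverse direction. We check that the proposed law solves \eqref{ren}, and then show by a Feynman--Kac computation that no other probability law does.

\begin{prop}\label{prop:fact}
Let $S$ have law $\phi^+(0)U_+$. Then $I\eqd e^S I_{\phi^-}/R_{\phi^+}$.
\end{prop}

\begin{proof}
Let $\mu_-$ and $\mu_+$ be the laws of $\log I_{\phi^-}$ and $S-\log R_{\phi^+}$. Their transforms are $G_{\phi^-}(1+z)$ and $\phi^+(0)W_{\phi^+}(-z)$. For a probability measure $\mu$, write $\mu^\flat(ds)=e^{-s}\mu(ds)$ and $\overline\mu(ds)=\mu(s,\infty)ds$. Comparing transforms by means of \eqref{rec}, on $\Re(z)>0$ and $\Re(z)<0$ respectively, we find
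\[
\overline{\mu}_-=\mu_-^\flat*\check U_-,\qquad\mu_+=\mu_+^\flat*U_+.
\]
We convolve these two identities between positive measures. By (F2), $\mu=\mu_-*\mu_+$ satisfies
\begin{equation}\label{ren}
\overline\mu=\mu^\flat*U.
\end{equation}
For $v>0$ put $h(v)=\int\exp(-ve^s)\mu(ds)$ and $V_t=ve^{\xi_t}$. Integrating $s\mapsto ve^s\exp(-ve^s)$ against \eqref{ren} gives
\begin{equation}\label{FK}
1-h(v)=\int ve^yh(ve^y)U(dy)=\E\int_0^\zeta V_rh(V_r)dr.
\end{equation}
Let $A_t=\int_0^tV_rdr$. The Markov property at time $t$, \eqref{FK} and Tonelli's theorem yield
\[
\E\int_0^\zeta V_te^{-A_t}\big(1-h(V_t)\big)dt=\E\int_0^\zeta V_te^{-A_t}\int_t^\zeta V_rh(V_r)\,dr\,dt=\E\int_0^\zeta(1-e^{-A_r})V_rh(V_r)dr.
\]
Add $\E\int_0^\zeta e^{-A_r}V_rh(V_r)dr$ to both ends. The left-hand side becomes $\E[1-e^{-vI}]$, and the right-hand side becomes $1-h(v)$ by \eqref{FK}. Hence $\log I$ has law $\mu$.
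\end{proof}

We turn to the decay along vertical lines. As in \cite{PS}, it is governed by an integrated argument. The main simplification of this note is the next lemma, which bounds that integral directly from the L\'evy--Khintchine formula. Put $\psi(u)=-\Psi_\alpha(iu)$ and, outside the discrete set of zeros of $\psi$,
\[
\theta(u)=\frac\pi2-\arg\psi(u)\in[0,\pi].
\]

\begin{lem}\label{lem:angle}
For every $p<\N_{\Psi_\alpha}$ there is $C$ such that $\int_0^b\theta(u)du\ge p\log b-C$ for all $b\ge1$.
\end{lem}

\begin{proof}
We may assume that $p>0$. If $\Lambda<\infty$, then $\psi(u)=i\gamma u+O(1)$. If moreover $\gamma<0$, then $\theta(u)\to\pi$ and the claim is clear. In all the remaining cases $\Lambda>0$. Let
\[
Q(u)=\int_0^u\Re\psi(r)dr=u\left(q+\frac{\sigma^2u^2}3+\int\Big(1-\frac{\sin uy}{uy}\Big)\Pi(dy)\right),
\]
so that $Q(u)/u\to\Lambda$ as $u\to\infty$. We claim that
\begin{equation}\label{key}
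|\psi(u)|/Q(u)\longrightarrow1/\N_{\Psi_\alpha}.
\end{equation}
If $\Lambda<\infty$, the limit is $\gamma/\Lambda$, as required. Let $\Lambda=\infty$, so that $u=o(Q(u))$. The ratio of $1-\cos r$ to $1-\frac{\sin r}r$ is bounded on $\R\setminus\{0\}$, whence $\Re\psi(u)=O(Q(u)/u)$. Next, $|uy-\sin uy|=|y|\,u\,(1-\frac{\sin uy}{uy})$. Splitting $\Pi$ at $|y|=\epsilon<1$ therefore gives
\[
|\Im\psi(u)|\le\epsilon Q(u)+C_\epsilon(1+u).
\]
Thus $|\psi|=o(Q)$, which proves \eqref{key}. It follows that, for all $u$ beyond some $u_0$,
\[
\theta(u)\ge\sin\theta(u)=\frac{\Re\psi(u)}{|\psi(u)|}\ge p\,\frac{Q'(u)}{Q(u)}.
\]
Integrate over $(u_0,b)$ and use $\liminf_{b\to\infty}Q(b)/b>0$.
\end{proof}

The following lemma describes the factors $\phi^\pm$ when the index is finite. Its proof is an instance of Vigon's reading of \eqref{WH} as an identity between distributions \cite{Vigon}.

\begin{lem}\label{lem:ladder}
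Suppose that $\Lambda<\infty$ and $\gamma>0$. Then $\phi^+$ is bounded on $\Re(z)\ge0$, $\dr^->0$, the measure $\vartheta^+$ has a density $v^+$ of bounded variation, and \eqref{ladderN} holds.
\end{lem}

\begin{proof}
The process $\xi$ reaches new maxima only at its jump times, which are isolated. So $\dr^+=0$ and $\vartheta^+$ is finite. The time spent at the running infimum is a local time, on whose scale the infimum has drift $-\gamma$ and is interrupted by jumps at a finite rate. So $\dr^->0$ and $\vartheta^-$ is finite.

Put $\kappa^\pm=\phi^\pm(0)+\vartheta^\pm(0,\infty)$. Let $\delta$ be the Dirac mass at $0$ and $D$ the distributional derivative. Fourier inversion of \eqref{WH} gives
\[
D\big(\dr^-\vartheta^++(\gamma-\dr^-\kappa^+)\delta\big)=\Lambda\delta-\Pi-(\kappa^-\delta-\check\vartheta^-)*(\kappa^+\delta-\vartheta^+).
\]
The right-hand side is a finite signed measure, so the measure under $D$ has a density of bounded variation. Hence $\gamma=\dr^-\kappa^+$ and $\vartheta^+(dy)=v^+(y)dy$. Comparing the atoms at $0$ gives $\dr^-v^+(0^+)=\Lambda-\kappa^-\kappa^+$. Division by $\gamma=\dr^-\kappa^+$ yields \eqref{ladderN}.
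\end{proof}

\begin{prop}\label{prop:decay}
Let $a>-\fa^\circ_{\phi^-}$, $a'>-\fa^*_{\phi^+}$ and $p<\N_{\Psi_\alpha}$. Then, as $|b|\to\infty$,
\[
|G_{\phi^-}(a+ib)\,W_{\phi^+}(a'-ib)|=O(|b|^{-p}).
\]
In particular, $|G_{\phi_\beta}(a+ib)|=O(|b|^{-p})$ for $a>-\fa_{\phi_\beta}$ and $p<\N_{\phi_\beta}$.
\end{prop}

\begin{proof}
The factors in \eqref{rec} are bounded on vertical lines, so we may assume that $a,a'>0$. By conjugation we may take $b>0$ and replace $a'-ib$ by $a'+ib$. By \eqref{WH}, $\arg\psi(u)=\arg\phi^-(iu)-\arg\phi^+(iu)$. No multiple of $2\pi$ appears, because all three arguments lie in $[-\frac\pi2,\frac\pi2]$. Lemma \ref{lem:W}, applied to $\phi^-$, $\phi^+$ and $\varphi(z)=z$, shows that the logarithm of the left-hand side is
\[
-\int_0^b\theta(u)du+\big(a-\tfrac12\big)\log\left|\frac{1+ib}{\phi^-(1+ib)}\right|+\big(a'-\tfrac12\big)\log|\phi^+(1+ib)|+O(1).
\]
By \eqref{LT}, $\varphi(1)\le|\varphi(1+ib)|\le\varphi(1)|1+ib|$ for all $\varphi\in\B$. So the two logarithms are $O(\log b)$. If $\N_{\Psi_\alpha}=\infty$, they are absorbed by taking $p$ large in Lemma \ref{lem:angle}. If $\N_{\Psi_\alpha}<\infty$, they are $O(1)$, since $\phi^+$ is bounded and $\phi^-(1+ib)/(1+ib)\to\dr^->0$ by Lemma \ref{lem:ladder}. Lemma \ref{lem:angle} again concludes.

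The last assertion is the case $\xi=-\beta\varrho$, for which $\phi^-=\phi_\beta$ and $\phi^+=1$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm1}}

\emph{Item 1).} We have $\lambda_t\ge\mathrm T$ if and only if $t\ge\chi_{\mathrm T-}$, so $\T=\chi_{\mathrm T-}$. By scaling, $\chi_{s-}\eqd s^{1/\beta}\chi_1$ for each $s>0$. Independence then gives $\T^\beta\eqd\chi_1^\beta\,\mathrm T$, as observed in \cite{LPS}. With (F1) and Proposition \ref{prop:fact},
\begin{equation}\label{prod}
\T^\beta\eqd x^\alpha\chi_1^\beta\,I\eqd e^S\times x^\alpha\chi_1^\beta\,I_{\phi^-}/R_{\phi^+}.
\end{equation}
Let $\eta$ be $\phi^+(0)$ times the law of $\log(x^\alpha\chi_1^\beta I_{\phi^-}/R_{\phi^+})$. Then $\log\T^\beta$ has law $\eta*U_+$. By (F1) and Lemma \ref{lem:W}, the transform of $\eta$ is
\begin{equation}\label{K}
K(z)=x^{\alpha z}\frac{\phi^+(0)}{\beta\phi'(0^+)}\,G_{\phi_\beta}(-z)\,G_{\phi^-}(1+z)\,W_{\phi^+}(1-z)
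\end{equation}
on the strip $-1-\fa^\circ_{\phi^-}<\Re(z)<\fa_{\phi_\beta}\wedge(1+\fa^*_{\phi^+})$. If also $\Re(z)<\fa^*_{\phi^+}$, then $\E_x[\T^{\beta z}]=K(z)/\phi^+(-z)$. By \eqref{rec}, this is \eqref{mom}.

\medskip
\noindent\emph{Item 2).} Let $\N>1$ and $0\le n\le\lceil\N\rceil-2$, that is, $n<\N-1$. For each real $a$ in the strip of \eqref{K}, Proposition \ref{prop:decay} gives $K(a+ib)=O(|b|^{-p})$ for all $p<\N$. By Fourier inversion, $e^{as}\eta(ds)$ has a density with $n$ bounded continuous derivatives. Hence $\eta$ has a density $k$ of class $C^n$ and, for every such $a$,
\begin{equation}\label{kbound}
|k^{(j)}(s)|\le C_ae^{-as},\qquad s\in\R,\ 0\le j\le n.
\end{equation}
Choose $a\in(-1,0)$ with $a\beta>-1$. The measure $U_+$ is finite and carried by $[0,\infty)$. So the density $g=k*U_+$ of $\log\T^\beta$ is of class $C^n$, with $g^{(j)}=k^{(j)}*U_+$ and $g^{(j)}(s)=O(e^{-as})$. As $f_\T(t)=\beta t^{-1}g(\beta\log t)$, we obtain $f_\T^{(j)}(t)=O(t^{-1-j-a\beta})$, which tends to $0$ at infinity.

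It remains to prove absolute continuity when $0<\N\le1$. Suppose that $0<\N_{\Psi_\alpha}<\infty$, and let $\tau$ be the first time at which $\xi$ jumps or is killed. It is exponential with rate $\Lambda>0$, and
\[
I=\gamma^{-1}+e^{-\gamma\tau}(J-\gamma^{-1})
\]
with $J\ge0$ independent of $\tau$. Conditioning on $J$ shows that the singular part of the law of $I$ is at most an atom at $1/\gamma$. But $\E[I^{ib}]\to0$ as $b\to\infty$, by Propositions \ref{prop:fact} and \ref{prop:decay}. By the Riemann--Lebesgue lemma there is no such atom, and $I$ has a density. If instead $0<\N_{\phi_\beta}<\infty$, the same argument applies to $I_{\phi_\beta}$, and (F1) gives a density for $\chi_1$. In both cases $\T$ has a density by \eqref{prod}.

\medskip
\noindent\emph{Item 3).} For small $\epsilon\in(0,\fc)$, the interval $[\fc-\epsilon,\fc+\epsilon]$ lies in the strip of \eqref{K}. In particular $\mathrm C_x=K(\fc)/m\in(0,\infty)$. The Bernstein function $\phi^+(\cdot-\fc)$ vanishes at $0$. Let $F$ be the probability measure with Laplace transform $1/(1+\phi^+(\cdot-\fc))$. By hypothesis, $F$ has mean $m$ and satisfies the condition in (F4). Comparing Laplace transforms gives $e^{\fc y}U_+(dy)=\sum_{j\ge1}F^{*j}(dy)$. Applying (F4) to $e^{\fc s}w(s)$, we get
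\begin{equation}\label{KRT}
\lim_{s\to\infty}e^{\fc s}(w*U_+)(s)=\frac1m\int_\R e^{\fc s}w(s)ds
\end{equation}
for every a.e.\ continuous $w$ such that $|w(s)|\le Ce^{-as}$ on $\R$ for both $a=\fc\pm\epsilon$.

First take $w(s)=\eta(s,\infty)$, which satisfies these bounds by Markov's inequality. Then $w*U_+(s)=\P_x(\T^\beta>e^s)$, and the limit is $K(\fc)/(\fc m)$. This is \eqref{tail}.

Next take $w=k^{(j)}$ with $j\le n$, which satisfies the bounds by \eqref{kbound}. Integrating by parts in \eqref{KRT} gives $e^{\fc s}g^{(j)}(s)\to(-\fc)^j\mathrm C_x$. Finally, $t^{\frac1\beta-1}f_\T(t^{\frac1\beta})=\beta t^{-1}g(\log t)$, and
\[
t^{n+1}\big(t^{-1}g(\log t)\big)^{(n)}=\big((D-1)(D-2)\cdots(D-n)g\big)(\log t).
\]
Multiplied by $t^\fc$, the right-hand side tends to $(-\fc-1)\cdots(-\fc-n)\,\mathrm C_x$. This is \eqref{der}. \qed

\subsection{Proof of Corollary \ref{cor}}

The function $W_{\phi^+}(z)/z$ is the Mellin transform of $R_{\phi^+}$ times a uniform variable on $(0,1)$. It satisfies the recurrence defining $W_{\phi_\beta}$, so the two are equal. Also $\beta\phi'(0^+)=\phi^+(0)$. Thus \eqref{mom} becomes
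\[
\E_x[\T^{\beta z}]=x^{\alpha z}\,\Gamma(1-z)\,G_{\phi^-}(1+z),\qquad-1<\Re(z)<0,
\]
which says that $\T^\beta\eqd x^\alpha I_{\phi^-}/\mathbf e$. In case 1), the ladder exponents of $\overline\xi$ are $\phi^-$ and $u\mapsto1+u$, and the latter has Bernstein-gamma function $\Gamma(1+z)$. By (F1) and Proposition \ref{prop:fact}, the absorption time has the moments just displayed. In case 2), $I_{\phi^-}=1/\alpha$. \qed

\end{document}
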